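\documentclass{amsart}
\usepackage{amsmath,amssymb,anysize,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HHH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{C}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SL}{\mathrm{SL}}

\title{The $S$-invariant and the diagonal of HOMFLY-PT homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chandler and Gorsky proved that HOMFLY-PT homology determines the $S$-invariant of each knot in the Nakagane--Sano dataset. We give a shorter argument, which reads the data only along the diagonal $q+a=0$ and recovers $S$ by counting modulo 2. We also shorten the proof of their relations between Rasmussen's differentials and the $\sll(2)$ action.
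\end{abstract}

\maketitle

\section{Introduction}

This note concerns the reduced triply graded homology $\HHH(K)$ of Khovanov and Rozansky \cite{KR2}. Rasmussen \cite{Ras} constructed a spectral sequence from $\HHH(K)$ to a one-dimensional space, and the $q$-degree of the surviving class is the invariant $S(K)$ proposed in \cite{DGR}. A priori, computing it requires the differentials as well as the dimensions of the homology groups.

Those dimensions were tabulated by Nakagane and Sano \cite{NS}. By \emph{the dataset} we mean the 695 knots from their work studied by Chandler and Gorsky \cite{CG}: the prime knots with at most 10 crossings, and those with 11 crossings and braid length at most 13. The main theorem of \cite{CG} is the first sentence of the following statement.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{CG}}]
\label{thm: S}
If $K$ belongs to the dataset, then the graded vector space $\HHH(K)$ determines $S(K)$. Explicitly, $-S(K)$ is the only integer $k$ for which
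$$
\sum_j\dim\HHH^{-j,j,k}(K)
$$
is odd.
\end{theorem}

For example, for $9_{42}$ the sum equals 4 at $k=-2$ and 1 at $k=0$, so $S=0$.

Chandler and Gorsky first show that all higher differentials vanish. Their computer search leaves 17 exceptional knots, which they treat by three different arguments and an appendix of figures. We bypass this vanishing statement. Every differential preserves $q+a$, and the surviving class has $q+a=0$, so the rest of the homology is irrelevant to $S$. On this diagonal, 16 of the 17 exceptions do not arise, and one inequality for Euler characteristics (Lemma \ref{lem: Euler}) covers the whole dataset. The proof is in Section \ref{sec: data}.

Any proof along these lines has to consult the table (see Section \ref{sec: formal}), and ours does so once, in Observation \ref{obs: data}. We have not repeated this look-up for the whole dataset. For most knots we take its outcome from the degrees and dimensions recorded in \cite{CG}, as explained in Remark \ref{rem: source}. So we simplify the argument and reduce what must be looked up, but we do not check the data independently. No conclusion of \cite{CG} about differentials is used.

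The other strand of \cite{CG} concerns arbitrary knots. It relates the first differential $d_N$ of the $\sll(N)$ spectral sequence to the $\sll(2)$-triple $(E,H,F)$ of Gorsky, Hogancamp and Mellit \cite{GHM}.

\begin{theorem}[{\cite[Theorem 1.3]{CG}}]
\label{thm: relations}
a) For every knot $K$ there are operators $d_{i|j}$ on $\HHH(K)$, where $i,j\ge 0$ and $i+j\ge 1$, such that $d_{N|0}=d_N$ and
$$
[E,d_{i|j}]=j\,d_{i+1|j-1},\qquad [F,d_{i|j}]=i\,d_{i-1|j+1},\qquad [H,d_{i|j}]=(i-j)\,d_{i|j}.
$$
Conjugation by the symmetry of $\HHH(K)$ takes $d_{i|j}$ to $d_{j|i}$.

b) The operator $d_{-1}=d_{0|1}$ squares to zero and anticommutes with $d_1$.
\end{theorem}

We prove this in Section \ref{sec: theory}, taking the existence of the action as given, as \cite{CG} does. The proof needs neither the $y$-ified spectral sequence built in \cite{CG} nor any expansion of commutators.

Several ingredients come from earlier work. Chandler and Gorsky already use Euler characteristics in a fixed $\Delta$-grading, split their exceptional cases by $q+a$, and view $d_N$ as a highest weight vector. Lewark \cite{Lewark} had used the degrees in Rasmussen's spectral sequences to constrain concordance invariants. The commutation of dot-sliding homotopies with $d_N$ is in \cite{CG}; see also \cite{BGHW} for the naturality of $d_N$. The description of $E$ for knots without $y$-variables follows Sano \cite{Sano}.

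\section{Link homology data on the diagonal}
\label{sec: data}

\subsection{Gradings and differentials}

We work over $\C$. The space $\HHH(K)=\bigoplus\HHH^{q,a,t}(K)$ is finite-dimensional, and we grade it as in \cite{Ras,NS}. Put
$$
\Delta=q+a+t,\qquad h=\frac{a-t}{2}.
$$
Theorem \ref{thm: S} requires only one general result.

\begin{theorem}[{\cite[Theorem 2]{Ras}}]
\label{thm: Ras}
For each $N\ge 1$ there is a spectral sequence with $E_1=\HHH(K)$ whose $r$-th differential $d_N^{(r)}$ has $(q,a,t)$-degree $(2Nr,-2r,2-2r)$. Its limit, graded by $(q+Na,h)$, is the reduced $\sll(N)$ homology of $K$. For $N=1$ the limit is one-dimensional and has $q+a=h=0$.
\end{theorem}

We write $d_N=d_N^{(1)}$. By definition, the class that survives for $N=1$ has degree $(q,a,t)=(S,-S,-S)$.

\subsection{The diagonal}

Let $N=1$. All differentials preserve $q+a$, so the spectral sequence restricts to the summand $D\subset\HHH(K)$ on which $q+a=0$. We call $D$ the {\bf diagonal}. On it we have $\Delta=t$, and we arrange it in rows indexed by $\Delta$:
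$$
D_{\Delta,h}=\HHH^{-\Delta-2h,\ \Delta+2h,\ \Delta}(K),\qquad
\chi_\Delta=\sum_h(-1)^h\dim D_{\Delta,h}.
$$
The $r$-th differential goes from position $(\Delta,h)$ to $(\Delta+2-2r,h-1)$. The surviving class sits at $(-S,0)$.

\begin{definition}
If $D_{\Delta,h}$ and $D_{\Delta',h-1}$ are nonzero and $\Delta'<\Delta$, we say that both groups are {\bf exposed}.
\end{definition}

\begin{lemma}
\label{lem: Euler}
Let $K$ be any knot, and assume that every exposed group in row $\Delta$ has odd $h$. Then
$$
\chi_\Delta\le\begin{cases}1&\text{if }\Delta=-S(K),\\ 0&\text{otherwise.}\end{cases}
$$
Equality holds if the row has no exposed groups.
\end{lemma}

\begin{proof}
The right hand side is the Euler characteristic of the row on the $E_\infty$ page. The first differential preserves the row and lowers $h$ by one, so the left hand side is its Euler characteristic on the $E_2$ page. A nonzero differential with $r\ge 2$ connects subquotients of two exposed groups. Hence, between $E_2$ and $E_\infty$, dimensions change only at exposed positions, where they can only drop. A drop at odd $h$ increases the Euler characteristic.
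\end{proof}

\subsection{The dataset}

Each knot in the dataset is supported in one $\Delta$-grading or in two neighboring ones \cite{NS}. In the first case nothing is exposed. For the other 92 knots, \cite{NS} lists the polynomials $\sum T^{(k-j)/2}q^ia^j\dim\HHH^{i,j,k}(K)$. To find the exposed groups, one keeps the monomials with $i+j=0$ and looks for two whose ratio is $Tq^4a^{-4}$.

\begin{observation}
\label{obs: data}
The only knot in the dataset with an exposed group is $11n_{155}$. Its diagonal has the following dimensions, with the exposed groups boxed:
$$
\begin{array}{c|cccc}
 & h=1 & h=0 & h=-1 & h=-2\\ \hline
\Delta=2 & \boxed{1} & 5 & 5 & 2\\
\Delta=0 & 1 & \boxed{1} & 0 & 0
\end{array}
$$
\end{observation}

\begin{proof}[Proof of Theorem \ref{thm: S}]
The sum in the statement is the total dimension of row $k$, which is congruent to $\chi_k$ modulo 2. If nothing is exposed, the equality in Lemma \ref{lem: Euler} shows that it is odd exactly for $k=-S$.

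For $11n_{155}$, the only exposed group in row 2 has $h=1$, and $\chi_2=-1+5-5+2=1$. The same lemma gives $-S=2$. Rows 2 and 0 have dimensions 13 and 2, as required.
\end{proof}

\begin{remark}[Source of the data]
\label{rem: source}
Observation \ref{obs: data} is a statement about the dimensions computed in \cite{NS}. We checked it directly for the 14 knots in Section \ref{sec: small}. For the other 78 we rely on the search reported in \cite[Sections 2.3 and 5]{CG}. That search locates all pairs of nonzero groups, on or off the diagonal, whose $(q,a,\Delta)$-degrees differ by $(4,-4,-2)$. There are thirteen pairs. Twelve have $q+a\in\{-2,2,4,6\}$, and the last is the boxed pair above. The six dimensions for $11n_{155}$ are recorded in the same place.
\end{remark}

\section{Differentials and the $\sll(2)$ action}
\label{sec: theory}

This section is independent of the previous one and uses no data.

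\subsection{The action: definition}

Present $K$ as a closed braid and fix $N$. Rasmussen's complex $\CS$ \cite{Ras} is a tensor product with one factor for each crossing $c$. The factor consists of two matrix factorizations, for the oriented and the singular resolution of $c$, each with differential $d_++d_-$. There is a map between them in each direction, and both maps commute with $d_+$ and with $d_-$. The sign of $c$ selects one of the two as the local vertical differential $d_v$. One has
$$
\HHH(K)=H(H(\CS,d_+),d_v),
$$
and the spectral sequence of Theorem \ref{thm: Ras} is that of the double complex $(H(\CS,d_+),d_v,d_-)$.

The map that was not selected is the {\bf dot-sliding homotopy} $\xi_c$. In other words, $\xi_c$ is the local vertical differential of the opposite crossing. The action in Theorem \ref{thm: relations} is the following one.

\begin{theorem}[{\cite{GHM}; see also \cite[Sections 1 and 2]{Sano}}]
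\label{thm: GHM}
The Lie algebra $\sll(2)$ acts on $\HHH(K)$, preserving $a$ and $\Delta$, with $H=q/2$. The operator $E$ is induced by an expression
$$
e=\sum_{c,c'}\lambda_{c,c'}\,\xi_c\xi_{c'},\qquad \lambda_{c,c'}\in\C,
$$
which commutes with $d_v$ on $H(\CS,d_+)$.
\end{theorem}

\begin{remark}
The raising operator of \cite{GHM} is a quadratic form in the $\xi_c$ plus terms containing derivatives in auxiliary variables $y_i$. For a knot one passes to a single variable $y$, which modifies the quadratic form, and restricts to the part free of $y$. Popovi\'c \cite[Section 2.1]{Pop} notes that the formula in \cite{GHM} needs a correction at this step, with Sano's operator as the proposed replacement, and that he knows of no complete account incorporating it. We do not reprove Theorem \ref{thm: GHM}, and the values of the $\lambda_{c,c'}$ play no role below.
\end{remark}

\subsection{The action: properties}

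\begin{proposition}
\label{prop: commute}
The operator $E$ acts on every page of the $\sll(N)$ spectral sequence and commutes with all differentials. In particular, $[E,d_N]=0$.
\end{proposition}

\begin{proof}
With the usual signs in a tensor product, each $\xi_c$ anticommutes with $d_+$ and $d_-$, because it is a local vertical differential. Hence $e$ commutes with both. It also commutes with $d_v$ on $H(\CS,d_+)$, so it is a homogeneous endomorphism of the double complex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: relations}]
The action integrates to $\SL(2)$, which acts on $\End(\HHH(K))$ by conjugation. We have $[E,d_N]=0$, and $[H,d_N]=Nd_N$ since $d_N$ has $q$-degree $2N$. So $d_N$ is either zero or a highest weight vector of weight $N$ in a finite-dimensional representation.

Realize the irreducible representation of highest weight $N$ as the forms of degree $N$ in $x,y$, with $E=x\partial_y$, $F=y\partial_x$ and $H=x\partial_x-y\partial_y$. We obtain an equivariant linear map
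$$
\varphi:\bigoplus_{N\ge 1}\C[x,y]_N\to\End(\HHH(K)),\qquad \varphi(x^N)=d_N.
$$
Put $d_{i|j}=\varphi(x^iy^j)$. The relations in (a) hold because they hold for monomials.

Let $w\in\SL(2)$ be the Weyl element $x\mapsto y$, $y\mapsto -x$. It realizes the symmetry $(q,a,t)\mapsto(-q,a,t+2q)$ and conjugates $d_{i|j}$ to $(-1)^jd_{j|i}$. Since $d_{i|j}$ has $t$-degree $4j$, the sign disappears when the symmetry is normalized as $w\circ(-1)^{\lfloor t/4\rfloor}$. This proves (a).

Every nonzero linear form $\ell$ equals $gx$ for some $g\in\SL(2)$, so
$$
\varphi(\ell)^2=g\,d_1^2\,g^{-1}=0.
$$
Taking $\ell=y$ and then $\ell=x+y$ proves (b).
\end{proof}

\begin{remark}
The $d_N$ anticommute \cite{Ras}, so $\sum_Nd_N$ squares to zero, and so does its conjugate $\sum_N\varphi((Ux+Vy)^N)$ for every $(U,V)\neq(0,0)$. This is the identity $\partial^2=0$ obtained by direct expansion in \cite[Section 4]{Pop}.
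\end{remark}

\section{Examples}

\subsection{Example: small knots}
\label{sec: small}

Table \ref{tab: small} gives the diagonals of the first 14 knots in the appendix of \cite{NS}. None has an exposed group. Among them are $10_{128}$ and $10_{136}$, both exceptional in \cite{CG}. The diagonal of $10_{128}$ is one-dimensional.

\begin{table}[ht!]
\begin{tabular}{|l|c|ccccc|c|}
\hline
$K$ & $\Delta$ & $h=2$ & $1$ & $0$ & $-1$ & $-2$ & $S$\\ \hline
$10_{124},\ 10_{139}$ & $8$ & & & 1 & & & $-8$\\ \hline
$8_{19},\ 10_{128},\ 10_{134},\ 10_{142}$ & $6$ & & & 1 & & & $-6$\\ \hline
$9_{43}$ & $4$ & & & 1 & & & $-4$\\ \hline
$10_{125}$ & $0$ & & & 1 & & & $0$\\ \hline
$10_{145}$ & $-4$ & & & 1 & & & $4$\\ \hline
$9_{47}$ & $2$ & & 1 & 3 & 1 & & $-2$\\ \hline
$10_{138}$ & $2$ & & 1 & 4 & 3 & 1 & $-2$\\ \hline
$9_{42}$ & $0$ & & & 1 & & & $0$\\
 & $-2$ & 1 & 2 & 1 & & & \\ \hline
$10_{136}$ & $0$ & & & 1 & & & $0$\\
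 & $-2$ & 1 & 3 & 2 & & & \\ \hline
$10_{132}$ & $0$ & & & & 1 & 1 & \\
 & $-2$ & & & 1 & & & $2$\\ \hline
\end{tabular}
\medskip
\caption{The dimensions of $D_{\Delta,h}$. The value of $S$ is written in the row of odd dimension.}
\label{tab: small}
\end{table}

\subsection{A formal example}
\label{sec: formal}

One might hope to deduce Theorem \ref{thm: S} from Theorem \ref{thm: Ras}, the symmetry, and support in two $\Delta$-gradings, with no further data. This is not possible. Consider the symmetric seven-dimensional space with generators in the following $(q,a)$-degrees:
$$
\Delta=0:\quad (0,0),\ (\pm2,-2),\ (0,-4);\qquad\qquad \Delta=2:\quad (0,4),\ (\pm2,2).
$$
Let $d_1$ cancel the four generators off the diagonal by $(-2,-2)\to(0,-4)$ and $(0,4)\to(2,2)$. The remaining generators are $\alpha\in D_{0,0}$, $\beta\in D_{2,0}$ and $\gamma\in D_{0,-1}$. Theorem \ref{thm: Ras} allows $d_1\alpha=\gamma$, which gives $S=-2$. It also allows $d_1\alpha=0$ and $d_1^{(2)}\beta=\gamma$, which gives $S=0$. We do not claim that this space is the homology of a knot.

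\end{document}
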